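# A short, self-contained proof of the Perasso–Richard theorem on delayed and age-structured Lotka–Volterra models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perasso and Richard described the long-time behaviour of a Lotka–Volterra system whose prey mature at a fixed age. Their proof relies on Rothe's theorem on the Lotka–Volterra period and, for the age-structured model, on the spectral theory of semigroups. We give a short proof that quotes neither. The monotonicity of the period follows from Jensen's inequality and the fact that both populations have time average 1. The age-structured model is handled by one $L^1$ estimate. The proof also corrects the count of periodic orbits and settles the borderline stability cases of the age-structured model.

## 1. Results

### The models

Let $\alpha,\beta,\gamma,\delta,\mu,\tau>0$. The delayed model of [PR] is
$$\dot X=\beta e^{-\mu\tau}X(t-\tau)-\mu X-\gamma XY,\qquad \dot Y=\alpha\gamma XY-\delta Y .$$
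Put $b=\beta e^{-\mu\tau}$ and $a=b-\mu$. As in [PR], we assume $a>0$, which is their condition $R_0>1$. Set
$$\omega=\sqrt{a\delta},\qquad \nu=\frac{\omega\tau}{2\pi}.$$
Dividing $X$ and $Y$ by their equilibrium values $X^*=\delta/(\alpha\gamma)$ and $Y^*=a/\gamma$ gives
$$\dot x=ax(1-y)+b\big(x(t-\tau)-x\big),\qquad \dot y=\delta y(x-1). \tag{1}$$
This is the classical system
$$\dot x=ax(1-y),\qquad \dot y=\delta y(x-1) \tag{2}$$
plus a term that vanishes on $\tau$-periodic functions. Throughout, "$\tau$-periodic" means that $\tau$ is a period, not necessarily the least one.

The state of (1) is $z(t)=(x(t+\cdot),y(t))\in C([-\tau,0])\times\mathbb R$. The coexistence equilibrium is $E=(1,1)$. Initial data are taken in
$$S=\{(\varphi,\eta):\ \varphi\ge0,\ \varphi\not\equiv0,\ \eta>0\},$$
the set called $S_2$ in [PR]. Let $g(x)=x-1-\log x$, with $g(0)=+\infty$, and define
$$H(x,y)=\frac{g(x)}a+\frac{g(y)}\delta,\qquad L(\varphi,\eta)=H(\varphi(0),\eta)+\frac ba\int_{-\tau}^0g(\varphi(s))\,ds .$$
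Up to a constant factor, $L$ is the Lyapunov functional of [PR].

**Theorem 1.**

(a) For each integer $k$ with $1\le k<\nu$, system (1) has exactly one periodic orbit $\Gamma_k\subset S$ of least period $\tau/k$. It has no other nonconstant $\tau$-periodic solutions in $S$. In particular, such a solution exists if and only if $\nu>1$.

(b) Every solution starting in $S$ converges either to $E$ or to one of the orbits $\Gamma_k$, in the sense that $\operatorname{dist}(z(t),\Gamma_k)\to0$.

(c) $E$ is always locally asymptotically stable. It is globally asymptotically stable in $S$ if and only if $\nu\le1$.

(d) Let $\nu>1$. Then $L$ is constant on each $\Gamma_k$, and $\ell=\min_{1\le k<\nu}L(\Gamma_k)$ is positive. The equilibrium attracts every $z\in S$ with $L(z)\le\ell$ that lies on no $\Gamma_k$.

(e) No $\Gamma_k$ is attractive. Arbitrarily near each of its points there are data in $S$ whose solution converges to $E$ or to some $\Gamma_j$ with $j\ne k$.

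In the same units, the age-structured model for the density $u(t,s)$ of prey of age $s$ is
$$\begin{gathered}\partial_tu+\partial_su=-(\mu+ay\chi)u,\qquad u(t,0)=\beta x(t),\\ x(t)=\int_\tau^\infty u(t,s)\,ds,\qquad \dot y=\delta y(x-1),\end{gathered} \tag{3}$$
where $\chi=\mathbf 1_{[\tau,\infty)}(s)$. Solutions are understood along characteristics. The coexistence equilibrium is $(u^*,1)$, where $u^*(s)=\beta e^{-\mu s-a(s-\tau)_+}$. Note that $\int_\tau^\infty u^*=1$.

**Theorem 2.** For every $\nu$, the equilibrium $(u^*,1)$ is locally asymptotically stable in $L^1_+(\mathbb R_+)\times\mathbb R_+$. If $\nu\le1$, it is globally asymptotically stable among data with $u_0\ne0$ and $y_0>0$.

### Previous results

These theorems are due to Perasso and Richard [PR], apart from the changes in items 2 and 3 below. I know of no other proof. The statements correspond as follows.

| Here | In [PR] |
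|---|---|
| Theorem 1(a) | Theorem 3.11 |
| Theorem 1(b) | Theorem 3.10 and Proposition 3.14, where convergence is also meant in terms of limit sets |
| Theorem 1(c) | Theorem 3.18 and Corollary 3.21 |
| Theorem 1(d), (e) | Propositions 3.20 and 3.25 |
| Theorem 2 | Theorem 4.1, Corollary 4.4 and the stability claim of Theorem 4.3 |
| Section 5.2 | The spectral claims of Theorems 3.1 and 4.3 |

I keep two ideas from [PR]. One is the functional $L$, which builds on Volterra's first integral and on functionals for delayed epidemic models such as [M]. The other is the LaSalle-type reduction to periodic solutions of (2).

The hardest ingredient is quoted in [PR] without proof: the period of (2) increases strictly with $H$. This is a theorem of Rothe [R], proved independently by Schaaf [S] and Waldvogel [W]. Rothe obtains the period by inverting a Laplace transform. The coordinates used below, in which the orbits are circles, go back to Waldvogel. Freire, Gasull and Guillamon [FGG] write the derivative of a period as a time integral and control its sign by adding a suitable total derivative. Formula (7) below is an integral of that type.

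### What is new

1. **The period theorem is proved in half a page.** The representation (4) shows at sight that the relevant function is concave. Jensen's inequality then gives the sign of the derivative of the period. No series expansion, transform or transcendental inequality has to be checked. To my knowledge this argument is new.

2. **One estimate proves Theorem 2.** Inequality (10) replaces the essential growth bound, the eigenvalue computation, the absolute-stability criterion and the principle of linearised stability used in [PR]. It gives convergence in $L^1$. It also gives stability for integer $\nu$, where linearisation is inconclusive. This includes the case $\nu=1$ left open in [PR, Remark 4.5].

3. **The count of periodic orbits is corrected.** In [PR] only $\Gamma_1$ appears. This is right for $\nu\le2$, but for $\nu>2$ the other orbits must be included (Section 5.1).

In addition, writing the system in the form (1) reduces the Lyapunov computation to one line. Beyond calculus and local existence and uniqueness for ordinary differential equations, the proofs use only Jensen's inequality, Gronwall's inequality and the Arzelà–Ascoli theorem.

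## 2. The period of the classical system

**Lemma.** The nonconstant positive orbits of (2) are the closed curves $H=r^2/2$, $r>0$. Their least period $T(r)$ is a strictly increasing bijection from $(0,\infty)$ onto $(2\pi/\omega,\infty)$.

*Proof.* For $x>0$ define
$$K(x)=\int_0^1\frac{2sx}{1-s+sx}\,ds,\qquad m(x)=\sqrt{K(x)/x},\qquad \xi(x)=(x-1)m(x). \tag{4}$$
These functions are smooth, and $K(1)=m(1)=1$. For $0<s<1$ the integrand is strictly concave in $x$, so **$K$ is strictly concave**.

Evaluating the integral gives $(x-1)^2K(x)=2xg(x)$, that is, $\xi^2=2g$. Differentiating this gives $d\xi/dx=1/(xm)>0$. Thus $\xi$ is a diffeomorphism from $(0,\infty)$ onto $\mathbb R$. From $m=\xi/(x-1)$ we get
$$\xi\,\frac{d\log m}{d\xi}=1-m\,\frac{dx}{d\xi}=1-K. \tag{5}$$
These identities hold at $x=1$ by continuity.

Introduce polar coordinates by
$$\xi(x)=\sqrt a\;r\cos\theta,\qquad \xi(y)=\sqrt\delta\;r\sin\theta .$$
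Then $H=r^2/2$, and (2) becomes
$$\frac{d\xi(x)}{dt}=-\frac{a\,\xi(y)}{m(x)m(y)},\qquad \frac{d\xi(y)}{dt}=\frac{\delta\,\xi(x)}{m(x)m(y)} .$$
Equivalently, $\dot r=0$ and $\dot\theta=\omega/(m(x)m(y))$. So the orbits are the circles $r=\text{const}$, and
$$T(r)=\frac1\omega\int_0^{2\pi}m(x)m(y)\,d\theta. \tag{6}$$
In particular $T$ is smooth and $T(0^+)=2\pi/\omega$.

At fixed $\theta$, the operator $r\partial_r$ acts on each factor in (6) as $\xi\,d/d\xi$. Hence, by (5),
$$r\,T'(r)=\int_0^{T(r)}\big(2-K(x(t))-K(y(t))\big)\,dt. \tag{7}$$
Integrating $\dot x/x=a(1-y)$ and $\dot y/y=\delta(x-1)$ over a period shows that $x$ and $y$ both have time average 1. This is Volterra's law of averages [V]. Neither function is constant, so by Jensen's inequality $K(x)$ and $K(y)$ have time averages less than $K(1)=1$. Therefore $T'(r)>0$.

Finally, $\dot x\le ax$, and $x$ grows from $1$ to $\xi^{-1}(\sqrt a\,r)$ in less than one period. Hence $e^{aT(r)}\ge\xi^{-1}(\sqrt a\,r)\to\infty$ as $r\to\infty$. ∎

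## 3. Proof of Theorem 1

**Existence and positivity.** On each interval $[n\tau,(n+1)\tau]$, system (1) is an ordinary differential equation
$$\dot x=f(t)-(\mu+ay)x,\qquad \dot y=\delta y(x-1), \tag{8}$$
where $f(t)=bx(t-\tau)$ is already known.

Consider (8) with any locally integrable $f\ge0$, with $x(0)\ge0$ and $y(0)>0$. By variation of constants, $y>0$ and $x\ge0$, and $x(t)>0$ as soon as $x(0)+\int_0^tf>0$. There is no blow-up, because $\frac d{dt}(x/a+y/\delta)\le f/a$. So solutions of (1) starting in $S$ are global, and $x(t)>0$ for $t\ge\tau$.

**Proof of (a).** A $\tau$-periodic solution in $S$ is therefore positive. Systems (1) and (2) have the same positive $\tau$-periodic solutions. The orbit of (2) of radius $r$ is $\tau$-periodic exactly when $T(r)=\tau/k$ for some integer $k\ge1$. By the Lemma, this equation has one root if $\tau/k>2\pi/\omega$, that is, if $k<\nu$. Otherwise it has none. This proves (a).

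Put $\Gamma_0=\{E\}$. The finitely many sets $\Gamma_k$, $0\le k<\nu$, are compact and disjoint. Let $\Gamma$ be their union.

**The energy identity.** Suppose $L(z(0))<\infty$. Then $x(0)>0$, so $x(t)>0$ for all $t\ge0$. Also $x_\tau(t):=x(t-\tau)$ is positive almost everywhere. Since (2) conserves $H$, only the last term of the first equation in (1) contributes to $\dot H$. Thus, almost everywhere,
$$\dot H=\frac ba\Big(1-\frac1x\Big)(x_\tau-x)=\frac ba\Big(g(x_\tau)-g(x)-g\big(x_\tau/x\big)\Big).$$
Integrating gives
$$L(z(t))+\frac ba\int_0^tg\big(x_\tau/x\big)\,d\sigma=L(z(0)). \tag{9}$$
So $L$ is nonincreasing along solutions and constant on each $\Gamma_k$. For $k\ge1$ this constant is positive, since $L$ vanishes only at $E$. Conversely:

$(*)$ *If $L(z(t))$ is finite and constant for $t\ge0$, then $z(0)\in\Gamma$.*

Indeed, (9) then forces $x(t)=x(t-\tau)$ for $t\ge0$. By (1), $y=1-\dot x/(ax)$ is $\tau$-periodic too, so (a) applies.

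**Proof of (b).** By positivity, $L(z(2\tau))<\infty$. For $t\ge2\tau$, (9) gives $H(x(t),y(t))\le L(z(2\tau))$. So $(x,y)$ stays in a compact subset of $(0,\infty)^2$, and by (1) its derivative is bounded.

Let $t_n\to\infty$. By Arzelà–Ascoli, a subsequence of the translates $(x,y)(t_n+\cdot)$ converges locally uniformly on $\mathbb R$. The limit is positive and solves (1), as one sees from the integrated equations. Along it, $L$ has the constant value $L_\infty=\lim_{t\to\infty}L(z(t))$. By $(*)$, the corresponding subsequence of $z(t_n)$ converges to a point of $\Gamma$.

Hence $\operatorname{dist}(z(t),\Gamma)\to0$. The $\Gamma_k$ are at positive distance from one another and $z$ is continuous, so $z(t)$ converges to a single $\Gamma_k$, $k\ge0$. This proves (b), and it also shows that
$$L(\Gamma_k)=L_\infty\le L(z(0)).$$

**Proof of (d).** Suppose that $L(z(0))\le\ell$ and that $z(t)$ converges to $\Gamma_k$ with $k\ge1$. Then $\ell\le L_\infty\le L(z(0))\le\ell$. So $L$ is constant along the solution, and $z(0)\in\Gamma$ by $(*)$. Since each of the sets $\Gamma_j$ is invariant, $z(0)\in\Gamma_k$.

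**Proof of (c).** The functional $L$ is continuous at $E$ and vanishes there. By (9), $H(x(t),y(t))\le L(z(0))$ for all $t\ge0$. The sets $\{H\le\varepsilon\}$ shrink to $(1,1)$ as $\varepsilon\to0$, so $E$ is stable.

If $\nu\le1$, then $\Gamma=\{E\}$, and $E$ attracts all of $S$ by (b). If $\nu>1$, then $E$ attracts a neighbourhood of itself by (d), but it does not attract $\Gamma_1$.

**Proof of (e).** The points $(\varphi,\eta)\in\Gamma_k$ with $\eta\ne1$ are dense in $\Gamma_k$. At such a point, moving $\eta$ slightly towards 1 makes $L$ smaller than $L(\Gamma_k)$. The resulting solution cannot converge to $\Gamma_k$, so by (b) it converges to $E$ or to another $\Gamma_j$. ∎

## 4. Proof of Theorem 2

All prey older than $\tau$ die at the same rate $\mu+ay$. Hence $(x,y)$ solves (8), where $f$ is the flux through age $\tau$:
$$f(t)=e^{-\mu t}u_0(\tau-t)\quad(0<t<\tau),\qquad f(t)=bx(t-\tau)\quad(t>\tau).$$
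This determines $(x,y)$ for all time, and then $u$ along characteristics. From time $\tau$ on, $(x,y)$ solves (1).

If $u_0\neq0$ and $y_0>0$, then $x(0)+\int_0^\tau f>0$, so $z(\tau)\in S$. Moreover, $e^{-\mu t}u^*(\tau-t)=b$ for $0<t<\tau$, so
$$|x(0)-1|+\int_0^\tau|f-b|\,dt\le\|u_0-u^*\|_1 .$$
By Gronwall's inequality, $(x,y)\to(1,1)$ uniformly on $[0,\tau]$ as $(u_0,y_0)\to(u^*,1)$.

Put $D(t)=\beta|x(t)-1|+a|y(t)-1|$. Theorem 1(c) now gives two facts:

- $\sup_{t\ge0}D(t)\to0$ as $(u_0,y_0)\to(u^*,1)$.
- $D(t)\to0$ as $t\to\infty$ for all data near $(u^*,1)$. If $\nu\le1$, this holds for all data with $u_0\ne0$ and $y_0>0$.

The difference $w=u-u^*$ satisfies
$$\partial_tw+\partial_sw+(\mu+ay\chi)w=-a(y-1)\chi u^*,\qquad w(t,0)=\beta(x-1).$$
Integrate along characteristics. Since the damping is at least $\mu$ and $\|\chi u^*\|_1=1$,
$$\|w(t)\|_1\le e^{-\mu t}\|w(0)\|_1+\int_0^te^{-\mu(t-\sigma)}D(\sigma)\,d\sigma. \tag{10}$$
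The right side is at most $\|w(0)\|_1+\mu^{-1}\sup D$, which gives stability. It tends to 0 whenever $D(t)\to0$, which gives local and global attractivity. ∎

## 5. Two complements

Neither is used in the proofs above.

### 5.1 The correction for $\nu>2$

Proposition 3.14 of [PR] states that every limit set lies in $\{E\}\cup\Gamma_1$. For $\nu>2$ the orbit $\Gamma_2$ is a counterexample. The proof there solves $T=\tau$ and omits the equations $T=\tau/k$ with $k\ge2$.

Likewise, Proposition 3.20 of [PR] states that $E$ attracts $\{L\le L(\Gamma_1)\}\setminus\Gamma_1$. If this set contains no $\Gamma_k$, the statement is exactly Theorem 1(d). Otherwise it is false. The second case does occur: if $a,b,\delta$ are fixed and $\nu\downarrow2$, then by the Lemma $\Gamma_2$ shrinks to $E$ while $\Gamma_1$ does not.

Thus Theorem 1 contains both propositions for all parameters for which they are true.

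### 5.2 The spectrum at the equilibrium

The characteristic function of (1) at $E$ is
$$\Delta(\lambda)=\lambda^2+b\lambda(1-e^{-\lambda\tau})+\omega^2 .$$
Suppose $\Delta(\lambda)=0$ and $\operatorname{Re}\lambda\ge0$. Then $\lambda\ne0$, and the real part of $\Delta(\lambda)/\lambda$ is
$$\big(1+\omega^2/|\lambda|^2\big)\operatorname{Re}\lambda+b\big(1-\operatorname{Re}e^{-\lambda\tau}\big)=0 .$$
Both terms are nonnegative, so $\operatorname{Re}\lambda=0$ and $e^{-\lambda\tau}=1$. It follows that $\lambda=\pm i\omega$. These two numbers are roots exactly when $\nu$ is an integer. This is the spectral claim of [PR, Theorem 3.1].

The linearisation of (3) is the operator
$$B(w,\eta)=\big(-w'-(\mu+a\chi)w-a\eta\chi u^*,\ \delta W\big),\qquad W=\int_\tau^\infty w,$$
defined for $w\in W^{1,1}(\mathbb R_+)$ with $w(0)=\beta W$. Let $\operatorname{Re}\lambda>-\mu$, and consider $(\lambda-B)(w,\eta)=(h,c)$.

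For given $(v,\eta)\in\mathbb C^2$, the first equation has a unique solution $w\in W^{1,1}$ with $w(0)=\beta v$. Integrating that equation over $(\tau,\infty)$ gives
$$(\lambda+b)W=be^{-\lambda\tau}v-a\eta+J(h),$$
where $J$ is a bounded linear functional. The remaining conditions, $(\lambda+b)(v-W)=0$ and $\lambda\eta-\delta v=c$, form a linear system for $(v,\eta)$ with determinant $\Delta(\lambda)$. So in this half-plane the spectrum of $B$ is the zero set of $\Delta$. This gives the spectral claim of [PR, Theorem 4.3].
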